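# Einstein gravity and the universality of transgression holography

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that general relativity in any even dimension $2n\geq4$ is the boundary theory of a transgression form in one higher dimension. The boundary action is a gauged WZW model, linear in a coset field and of degree $n$ in the curvature, in which every field is varied freely. On an open dense set of configurations it is equivalent off shell to the vacuum Einstein action. More generally, up to equivalence, such boundary theories are exactly the generally covariant rational Lagrangians that are homogeneous under a rescaling of the fields. Lanczos–Lovelock gravity with arbitrary couplings, including a cosmological constant, is obtained with Newton's constant as an integration constant. The gauge group is a finite-dimensional solvable group of Maxwell–Weyl type. The construction extends to supergravity, and it fails in two dimensions.

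## 1 Introduction and summary

The forces of particle physics are described by connections, and in three dimensions so is gravity, whose action is a Chern–Simons form. Chern–Simons gravities exist in every odd dimension. Their even-dimensional counterparts are the topological gravities of Chamseddine [1], in which a scalar multiplet multiplies a product of curvatures. None of these actions needs a metric, and it has long been asked whether general relativity itself can be written in this way.

Salgado, Szabo and Valdivia [2] (see also [3]) traced Chamseddine's action to one higher dimension. They took two Poincaré connections related by an element of $ISO(2n,1)/SO(2n,1)$ and showed that their transgression form collapses to the boundary. There it leaves a gauged Wess–Zumino–Witten (WZW) model, which is topological gravity. They treated supergravity in two dimensions and left higher dimensions open.

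This boundary theory is not general relativity. Varying the length of the scalar multiplet gives an extra equation of Gauss–Bonnet type, which excludes the Schwarzschild solution. Earlier work deals with this obstacle in one of three ways.

- **A constraint.** The length of the multiplet is fixed, as in the MacDowell–Mansouri–Stelle–West action [4]. Anabalón [5] obtained that action from a gauged WZW term and identified the constraint, imposed by hand, as a main drawback. Recent treatments retain it [6, 7].
- **A truncation.** Anabalón, Willison and Zanelli [8] found Einstein's equations in the $SO(4,2)$ model by freezing a field or by making an ansatz inside a larger theory. See also [9].
- **A limit.** For expanded algebras in odd dimensions, the extra equations disappear when a coupling is sent to zero [10].

To our knowledge, no gauged WZW action with all of its fields varied has been shown to be equivalent to general relativity. In this paper we construct one, and we determine all theories that arise by the mechanism of [2]. The terms used in the following statement are defined in Section 2.

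**Theorem.** *Let $n\geq2$, and let $L_0$ be a covariant, rational, homogeneous Lagrangian in $2n$ dimensions. There are a finite-dimensional solvable group $G=H\ltimes V$ and an invariant tensor of rank $n+1$ with the following properties.*

1. *The transgression form of two connections related by $e^{-\phi}\in G/H$ equals $d[\phi(F)]$, where $\phi(F)$ is linear in $\phi$ and of degree $n$ in the curvature.*
2. *With all fields varied, $\phi(F)$ is equivalent to $\pm L_0$ on an open dense set of jets, which we call regular.*
3. *Every solution of $L_0$ comes from a regular solution near each point. It does so globally if spacetime is connected, noncompact and parallelizable.*

*Conversely, every boundary Lagrangian $\phi(F)$ is covariant, rational and homogeneous.*

The vacuum Einstein action and four-dimensional $\mathcal N=1$ supergravity are homogeneous. Any other covariant rational Lagrangian becomes homogeneous when its overall coefficient is promoted to an integration constant.

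The proof has two steps. We first show that a Maxwell–Weyl algebra produces actions of the form $\Omega_{IJ}(du)\wedge u^I\wedge u^J$ for one-forms $u^I$, with no additional equation. We then show that such actions, despite being only bilinear in undifferentiated fields, can reproduce any homogeneous Lagrangian.

Several tools are borrowed. The algebra is that of [11] without its Lorentz generators. Couplings as integration constants go back to Henneaux and Teitelboim [12]; for Newton's constant see [13]. Treating coordinates as fields is the standard parametrization method [14]. Writing rational expressions through inverses of linear matrices is due to Schützenberger [15]. Recovering a trace from matrix products is an idea from the theory of central polynomials [16]. General theories also have parent and multisymplectic formulations in terms of forms [7, 17], but those use general graded target spaces, whereas we use only a connection for a finite-dimensional group and a scalar that enters linearly.

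The result is classical. The algebra is large, and we have not tried to minimize it. The Lorentz group is not a subgroup of $G$: local Lorentz invariance is a further gauge symmetry of the action, inherited through the equivalence.

The paper is organized as follows. Section 2 sets up transgression holography for inhomogeneous groups. Sections 3 and 4 contain the two steps above. Section 5 proves the theorem and applies it to gravity, and Section 6 includes fermions. Two appendices contain the linear algebra.

## 2 Transgression holography for inhomogeneous groups

### 2.1 Transgression forms as boundary Lagrangians

Let $\mathcal M$ be a manifold of dimension $2n+1$ with boundary $\Sigma$. Given an invariant tensor $\langle-\rangle$ of rank $n+1$, the transgression form of two connections is

$$
Q_{\mathcal A\leftarrow\bar{\mathcal A}}=(n+1)\int_0^1dt\,\big\langle(\mathcal A-\bar{\mathcal A})\wedge\mathcal F_t^{\,n}\big\rangle ,\tag{2.1}
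$$

where $\mathcal F_t$ is the curvature of $\bar{\mathcal A}+t(\mathcal A-\bar{\mathcal A})$.

Let $\mathfrak h$ be a finite-dimensional Lie algebra. Let $V$ be a space of homogeneous polynomials of degree $n$ on $\mathfrak h$ that is stable under the action

$$
(y\cdot v)(x)=-\frac{d}{d\epsilon}\,v\big(x+\epsilon[y,x]\big)\Big|_{\epsilon=0}.
$$

Form $\mathfrak g=\mathfrak h\ltimes V$, with $V$ an abelian ideal, and set

$$
\big\langle(x+v)^{n+1}\big\rangle=v(x).\tag{2.2}
$$

This tensor is $\mathfrak h$-invariant by construction. Its variation under $v'\in V$ is $-(x\cdot v')(x)$, which vanishes because $[x,x]=0$.

Write $\mathcal A=A+\xi$, with $A$ valued in $\mathfrak h$ and $\xi$ in $V$. As in [2], let $\bar{\mathcal A}$ be the gauge transform of $\mathcal A$ by $e^{-\phi}$, with $\phi$ valued in $V\cong G/H$. Then $\mathcal A-\bar{\mathcal A}=D_A\phi$. The $\mathfrak h$-component of $\mathcal F_t$ is the curvature $F$ of $A$ for all $t$. Eq. (2.2) and the Bianchi identity therefore give

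$$
Q_{\mathcal A\leftarrow\bar{\mathcal A}}=(D_A\phi)(F)=d\big[\phi(F)\big],\qquad \mathrm S_{\rm T}=\int_\Sigma\phi(F).\tag{2.3}
$$

This is part 1 of the theorem. The fields of the boundary theory are $A$ and $\phi$, and neither is constrained.

### 2.2 Topological gravity and the Gauss–Bonnet constraint

The action of [2] is the case $\mathfrak h=\mathfrak{so}(2n,1)$, $V=\mathbb R^{2n+1}$, for which

$$
\phi(F)=\epsilon_{a_1\cdots a_{2n+1}}R^{a_1a_2}\wedge\cdots\wedge R^{a_{2n-1}a_{2n}}\,\phi^{a_{2n+1}}.
$$

The difficulty with Einstein gravity is already visible in eq. (2.3). Varying $\phi$ imposes $v(F)=0$ for every $v\in V$, and gauge invariance forces $V$ to contain whole orbits.

For example, take the four-dimensional Maxwell algebra, with curvatures $R^{ab}$, $T^a$ and $F^{ab}=D_\omega\sigma^{ab}+e^a\wedge e^b$. The form $\epsilon_{abcd}R^{ab}\wedge F^{cd}$ is the Einstein Lagrangian up to an exact term [18]. One translation by $\rho^a$ turns it into a multiple of $\epsilon_{abcd}R^{ab}\rho^c\wedge T^d$. A second turns it into a multiple of $\rho^2\,\epsilon_{abcd}R^{ab}\wedge R^{cd}$. So $V$ contains the Euler form, which must then vanish on shell, and the Schwarzschild solution is lost.

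The second translation acts nontrivially because it does not commute with Lorentz rotations. For this reason we leave the Lorentz generators out of $\mathfrak h$.

### 2.3 Equivalence of Lagrangians

A local function depends on the fields and finitely many of their derivatives, that is, on a jet. We call two Lagrangians *equivalent* on an open set of jets if they are related there by finitely many of the following operations:

- adding an exact local form;
- making a local change of variables that has a local inverse;
- discarding fields that no longer occur in the Lagrangian;
- eliminating auxiliary fields, meaning fields whose own equations are equivalent to expressions for them as local functions of the rest [19].

Each operation is a bijection on solutions, except that discarded fields are arbitrary functions and hence pure gauge. Equivalent theories thus have the same local degrees of freedom.

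Let $\Phi$ be a finite collection of tensor fields, with components $\Phi^A$. A Lagrangian is *covariant and rational* if in every chart $t^\mu$ it reads

$$
L_0=\mathcal L(\Phi,\partial\Phi,\dots)\,\mathrm{vol}_t,\qquad \mathrm{vol}_t=dt^1\wedge\cdots\wedge dt^{2n},\tag{2.4}
$$

with one and the same rational function $\mathcal L$ of finitely many derivatives. Solutions are understood to avoid the zeros of its denominator.

It is *homogeneous* if there are real weights $\Delta_A$, one for each tensor field, such that for constant $\lambda>0$

$$
\Phi^A\mapsto\lambda^{\Delta_A}\Phi^A\quad\Longrightarrow\quad\mathcal L\mapsto\lambda\,\mathcal L,\tag{2.5}
$$

with numerator and denominator each scaling by a power of $\lambda$. In supergravity this is called a trombone symmetry [20].

The Lagrangian $\phi(F)$ is covariant and polynomial. It is homogeneous with weight one for $\phi$ and weight zero for $A$. This proves the converse part of the theorem.

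## 3 WZW model for a Maxwell–Weyl algebra

### 3.1 Algebra and invariant tensor

Consider $m$ one-forms $u^I$ with a Lagrangian

$$
L_1=\tfrac12\,\Omega_{IJ}(du)\wedge u^I\wedge u^J,\tag{3.1}
$$

where the $\Omega_{IJ}=-\Omega_{JI}$ are homogeneous polynomials of degree $n-1$ in variables $x^1,\dots,x^m$. We assume that the $u^I$ include distinguished forms $\kappa$ and $\beta^j$, $j=1,\dots,n(2n-1)$, and that

$$
\Omega_{12}=(x^\kappa)^{n-1}.\tag{3.2}
$$

We show in this section that $L_1$ is equivalent to a boundary theory.

Let $\mathfrak h$ be generated by $\mathsf D$, $\mathsf P_I$ and $\mathsf Z_{IJ}=-\mathsf Z_{JI}$, with nonzero brackets

$$
[\mathsf P_I,\mathsf P_J]=\mathsf Z_{IJ},\qquad[\mathsf D,\mathsf P_I]=\mathsf P_I,\qquad[\mathsf D,\mathsf Z_{IJ}]=2\,\mathsf Z_{IJ}.\tag{3.3}
$$

For $x=x^0\mathsf D+x^I\mathsf P_I+\frac12x^{IJ}\mathsf Z_{IJ}$, the variation $\delta x=[y,x]$ has components $\delta x^0=0$ and

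$$
\delta x^I=y^0x^I-x^0y^I,\qquad \delta x^{IJ}=2y^0x^{IJ}-2x^0y^{IJ}+y^Ix^J-y^Jx^I .
$$

Let $V_0$ be the space of polynomials of degree $n$ divisible by $x^0$. It is invariant. Define

$$
p=\tfrac12\,\Omega_{IJ}\,x^{IJ},\qquad p_I=\Omega_{IJ}\,x^J .
$$

Modulo $V_0$ we have

$$
\delta p=(n+1)\,y^0p+y^Ip_I,\qquad\delta p_I=n\,y^0p_I.\tag{3.4}
$$

Hence $V=\mathbb Rp\oplus\operatorname{span}\{p_I\}\oplus V_0$ is invariant. In contrast with Section 2.2, a second translation produces nothing outside $V_0$. The algebra $\mathfrak g=\mathfrak h\ltimes V$ is finite-dimensional and solvable, and it carries the tensor (2.2).

### 3.2 WZW model

The connection $A=b\,\mathsf D+u^I\mathsf P_I+\frac12\sigma^{IJ}\mathsf Z_{IJ}$ has curvatures

$$
F^0=db,\qquad F^I=du^I+b\wedge u^I,\qquad F^{IJ}=d\sigma^{IJ}+2b\wedge\sigma^{IJ}+u^I\wedge u^J .
$$

Write $\phi=\varphi\,p+\chi^Ip_I+x^0q$. Here the sum runs over a maximal independent set of the $p_I$, and $q$ takes values in the polynomials of degree $n-1$. The boundary Lagrangian is

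$$
\phi(F)=\tfrac12\,\varphi\,\Omega_{IJ}(F)\wedge F^{IJ}+\chi^I\,\Omega_{IJ}(F)\wedge F^J+db\wedge q(F).\tag{3.5}
$$

Assume $\varphi\neq0$. By eq. (3.4), a translation with $y^I=-\chi^I/\varphi$ removes $\chi$, and a dilatation then sets $\varphi=\pm1$. Take the transformed $A$ and $q$ as new variables. This change is invertible, and afterwards $|\varphi|$ and $\chi$ do not occur. Up to an overall sign we are left with

$$
L=\tfrac12\,\Omega_{IJ}(F)\wedge F^{IJ}+db\wedge q(F).\tag{3.6}
$$

Introduce the forms

$$
\Gamma=\tfrac12\,\Omega_{IJ}(F)\wedge\sigma^{IJ},\qquad Y=\tfrac12\,u^L\wedge\partial_L\Omega_{IJ}(F)\wedge\sigma^{IJ},
$$

$$
Y'=\tfrac12\,u^L\wedge\partial_L\Omega_{IJ}(du)\wedge u^I\wedge u^J .
$$

From $dF^I=db\wedge u^I-b\wedge F^I$, the homogeneity of $\Omega_{IJ}$ and $b\wedge b=0$, we obtain

$$
\tfrac12\,\Omega_{IJ}(F)\wedge(d\sigma^{IJ}+2b\wedge\sigma^{IJ})=d\Gamma+(n+1)\,b\wedge\Gamma-db\wedge Y,
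$$

$$
\tfrac12\,\Omega_{IJ}(F)\wedge u^I\wedge u^J=L_1+b\wedge Y' .
$$

Therefore

$$
L=L_1+b\wedge\Gamma'+d(\Gamma+b\wedge B),\tag{3.7}
$$

where

$$
B=q(F)-Y,\qquad\Gamma'=(n+1)\,\Gamma+Y'+dB .
$$

Now assume that $F^\kappa$ is nondegenerate and that the $F^{\beta^j}$ form a basis of two-forms. For a nondegenerate two-form $K$, the Lefschetz maps

$$
K^{n-1}\wedge:\Lambda^1\to\Lambda^{2n-1},\qquad K^{n-2}\wedge:\Lambda^2\to\Lambda^{2n-2}\tag{3.8}
$$

are isomorphisms. By the second of these, we can trade the coefficients of the monomials $x^{\beta^j}(x^\kappa)^{n-2}$ in $q$ for the form $B$. By the first and eq. (3.2), we can then trade $\sigma^{12}$ for $\Gamma'$ at fixed $B$.

In these variables the Lagrangian is $L_1+b\wedge\Gamma'$ up to an exact form. The field $B$ and the remaining components of $q$ and $\sigma$ are absent. The pair $(b,\Gamma')$ is auxiliary, with equations $b=0=\Gamma'$.

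Thus **the WZW model (3.5) is equivalent to $\pm L_1$** under the three open conditions assumed above. On shell $F^I=du^I$.

## 4 Scalars from curvatures

We next show that constraints of the type allowed by eq. (3.1) suffice to multiply, divide and differentiate scalar functions. This is where $n\geq2$ is needed.

### 4.1 Reference fields

We start from a finite set of one-forms, called *inputs*. They include the reference fields $\kappa$, $\beta^j$, $\theta^\mu$ and $\tau^\mu$, with $\mu=1,\dots,2n$. Put $K=d\kappa$, and assume

**(R1)** $K^n\neq0$, and the $d\beta^j$ form a basis of two-forms.

For one-forms $v,w$ define

$$
\pi(v,w)=\frac{v\wedge w\wedge K^{n-1}}{K^n},\qquad\operatorname{div}w=\frac{dw\wedge K^{n-1}}{K^n},\qquad t^\mu=\operatorname{div}\tau^\mu.\tag{4.1}
$$

The pairing $\pi$ is nondegenerate. By eq. (3.8), each $(2n-2)$-form $\Pi$ defines an endomorphism $J_\Pi$ of the cotangent space through

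$$
K^{n-1}\wedge J_\Pi v=\Pi\wedge v .\tag{4.2}
$$

Let $J_j$ be the operator for $\Pi=d\beta^j\wedge K^{n-2}$. In Appendix A we prove that

$$
\operatorname{tr}J_\Pi=2n\,\frac{\Pi\wedge K}{K^n},\tag{4.3}
$$

and that the products $J_iJ_j$ span all endomorphisms.

On $\mathbb R^{2n}$, with coordinates $r^\mu$, there is a *standard configuration*:

$$
\kappa=\sum_{i=1}^nr^{2i-1}dr^{2i},\qquad\{\beta^j\}=\{r^\mu dr^\nu\}_{\mu<\nu},\qquad\theta^\mu=dr^\mu,\qquad\tau^\mu=n\,g^\mu dr^2,\tag{4.4}
$$

where $g^\mu$ is a polynomial with $\partial g^\mu/\partial r^1=r^\mu$. It has $t^\mu=r^\mu$.

Choose once and for all $4n^2$ of the products $J_iJ_j$ that form a basis in this configuration, and call them $U_k$. We say that the inputs are *regular* if they obey (R1) and

**(R2)** the $U_k$ form a basis of the endomorphisms;

**(R3)** the $\theta^\mu$ and the $dt^\mu$ are both coframes.

These conditions say that certain rational functions of the jets do not vanish. They hold for (4.4), so they hold on an open dense set. By (R3) the $t^\mu$ are local coordinates, and we write $\partial_\mu=\partial/\partial t^\mu$.

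### 4.2 Linear chains

A *chain* is a finite ordered list of blocks of new one-forms. A block $(w^1,\dots,w^N)$ comes with $N$ equations

$$
E^i:=\sum_{j=1}^N\Pi^{ij}\wedge w^j-K^{n-1}\wedge v^i=0,\tag{4.5}
$$

subject to three requirements:

- each $v^i$ is a constant linear combination of inputs and forms from earlier blocks;
- each $\Pi^{ij}$ is a homogeneous polynomial of degree $n-1$, with constant coefficients, in the exterior derivatives of inputs and earlier forms;
- the matrix $(J_{\Pi^{ij}})$ is invertible whenever the inputs are regular and the earlier equations hold.

Solving the blocks in order expresses every new form as a local function of the inputs. Let $\mathcal W$ be the real span of the inputs and of all forms obtained in this way. Chains can be concatenated, so finitely many elements of $\mathcal W$ are always produced by a single chain.

Let $\mathcal E$ be the set of endomorphisms

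$$
X=\alpha\,M^{-1}\alpha' .\tag{4.6}
$$

Here $\alpha$ is a constant row and $\alpha'$ a constant column. The square matrix $M$ is invertible at regular inputs, and its entries are operators $J_\Pi$ with $\Pi$ homogeneous of degree $n-1$ in exterior derivatives of elements of $\mathcal W$.

If $X\in\mathcal E$ and $v\in\mathcal W$, then $Xv\in\mathcal W$. To see this, append the block $Mw=\alpha'v$ and form $\alpha w$.

Appendix B shows that $\mathcal E$ is an algebra containing all these $J_\Pi$. It also shows that if a square matrix over $\mathcal E$ is invertible at regular inputs, then the entries of its inverse lie in $\mathcal E$.

Finally, let $\mathcal S$ be the set of functions $f$ with $f\,\mathbb 1\in\mathcal E$. It is a ring containing the constants, and $\mathcal S\,\mathcal W\subset\mathcal W$. We may divide by $f\in\mathcal S$ after adding $f\neq0$ to the regularity conditions.

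### 4.3 Traces and derivatives

We claim that

$$
X\in\mathcal E\quad\Longrightarrow\quad\operatorname{tr}X\in\mathcal S.\tag{4.7}
$$

Consider the square matrix over $\mathcal E$ with entries $N_{lk}=U_kU_l$. Suppose that one-forms $v_k$ satisfy $\sum_kU_kU_lv_k=0$ for all $l$. By (R2), $\sum_kU_kWv_k=0$ for every endomorphism $W$. Take $W$ of rank one, $Wv=h(v)\,v'$, with $h$ a linear functional. Then

$$
\sum_kh(v_k)\,U_kv'=0\qquad\text{for all }h\text{ and }v' .
$$

The $U_k$ are independent, so $h(v_k)=0$ for all $h$, and hence $v_k=0$. Thus $N$ is invertible.

Now expand $X=\sum_kX_kU_k$ with scalar coefficients $X_k$. Then $\sum_kN_{lk}X_k=XU_l$, so

$$
X_k\,\mathbb 1=\sum_l(N^{-1})_{kl}\,XU_l\in\mathcal E.\tag{4.8}
$$

The coefficients of every element of $\mathcal E$ therefore lie in $\mathcal S$. Left multiplication by $X$ on the space of endomorphisms has trace $2n\operatorname{tr}X$. Hence $2n\operatorname{tr}X=\sum_k(XU_k)_k$, which proves (4.7).

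Apply this to $J_\Pi$ with $\Pi=dw\wedge K^{n-2}$. By eq. (4.3), $\operatorname{div}w\in\mathcal S$ for every $w\in\mathcal W$. In particular $t^\mu\in\mathcal S$. The Leibniz rule then gives

$$
\pi(df,w)=\operatorname{div}(fw)-f\operatorname{div}w\in\mathcal S\qquad(f\in\mathcal S,\ w\in\mathcal W).\tag{4.9}
$$

The matrix $\pi(dt^\mu,\theta^\nu)$ has entries in $\mathcal S$ and is invertible by (R3), so its inverse also has entries in $\mathcal S$. Since $\pi(df,\theta^\nu)=\partial_\mu f\;\pi(dt^\mu,\theta^\nu)$, we conclude that

$$
f\in\mathcal S\quad\Longrightarrow\quad\partial_\mu f\in\mathcal S.\tag{4.10}
$$

Lastly, an additional input $a$ supplies an unconstrained scalar. The functions $\pi(dt^\mu,a)$ lie in $\mathcal S$ by eq. (4.9), and they are the components of $a$ in a frame. We shall use only $\pi(dt^1,a)$.

In summary, **$\mathcal S$ contains any desired number of unconstrained scalars, together with every rational expression in these scalars and their $t$-derivatives**, away from the zeros of its denominator.

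## 5 Gravity as a transgression field theory

### 5.1 The general construction

Let $L_0$ be as in eqs. (2.4) and (2.5). Introduce inputs supplying unconstrained scalars $z^A$, $\gamma_\mu$ and $c^\mu$, with one $z^A$ for each component $\Phi^A$.

Define $\tilde{\mathcal L}(z,\gamma)$ by the following substitution in $\mathcal L$, for $k\geq0$ and $\mu_1\leq\dots\leq\mu_k$:

$$
\partial_{\mu_1}\cdots\partial_{\mu_k}\Phi^A\longmapsto(\partial_{\mu_1}+\Delta_A\gamma_{\mu_1})\cdots(\partial_{\mu_k}+\Delta_A\gamma_{\mu_k})\,z^A .
$$

Homogeneity is an algebraic identity on jets, so it can be applied pointwise. For any nowhere vanishing function $s$ it gives

$$
\mathcal L\big(|s|^{\Delta}z\big)=|s|\;\tilde{\mathcal L}\big(z,\partial\log|s|\big).\tag{5.1}
$$

Add the nonvanishing of the denominator of $\tilde{\mathcal L}$ to the regularity conditions. By Section 4,

$$
f=\tilde{\mathcal L}(z,\gamma)+\partial_\mu c^\mu+\gamma_\mu c^\mu\ \in\ \mathcal S .
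$$

So there is a chain whose last form $w^*$ takes the value $f\theta^1$. Introduce a one-form multiplier $\eta_i$ for each equation of the chain, and one further one-form $\vartheta$. Set

$$
L_1=K^{n-1}\wedge w^*\wedge\vartheta+\sum_i\eta_i\wedge E^i.\tag{5.2}
$$

Every term contains two undifferentiated one-forms and $n-1$ exterior derivatives. Thus $L_1$ has the form (3.1), where the $u^I$ are the inputs, the forms of the chain, the $\eta_i$ and $\vartheta$. Condition (3.2) holds with $u^1=w^*$ and $u^2=\vartheta$. This defines $\Omega_{IJ}$, and with it the group $G$ and its invariant tensor. By Section 3, the boundary theory is equivalent to $\pm L_1$.

It remains to reduce $L_1$ to $L_0$, which takes three steps.

**Eliminating the chain.** Where the block matrices are invertible, replace the forms of the chain by the $E^i$, one block at a time. This is a local change of variables with a local inverse. The $\eta_i$ equations then read $E^i=0$. The $E^i$ equations express $\eta_i$ through the Euler–Lagrange derivatives of the first term of eq. (5.2). So $(E^i,\eta_i)$ are auxiliary, and eliminating them leaves

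$$
L_2=s\,f\,\mathrm{vol}_t,\qquad\text{where}\quad\theta^1\wedge\vartheta\wedge K^{n-1}=s\,\mathrm{vol}_t .
$$

The function $s$ is one component of $\vartheta$ in a frame built from the reference fields. We take it as an independent variable and require $s\neq0$. Likewise we take $z$, $\gamma$ and $c$ as independent variables. The unused components of $\vartheta$ and of the additional inputs do not occur.

**Eliminating $c$ and $\gamma$.** Up to an exact form,

$$
L_2=\big[\,s\,\tilde{\mathcal L}(z,\gamma)+c^\mu(s\gamma_\mu-\partial_\mu s)\big]\,\mathrm{vol}_t .
$$

The $c^\mu$ equation gives $\gamma_\mu=\partial_\mu\log|s|$. The $\gamma_\mu$ equation expresses $c^\mu$ through the Euler–Lagrange derivative of the first term. This pair is therefore auxiliary too. By eq. (5.1), what remains is

$$
L_3=\operatorname{sgn}(s)\,\mathcal L\big(|s|^\Delta z\big)\,\mathrm{vol}_t .
$$

**Removing the reference fields.** Replace $z$ by the tensor fields $\Phi$ whose components in the coordinates $t^\mu$ are $|s|^{\Delta_A}z^A$. By covariance,

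$$
L_3=\pm L_0(\Phi).\tag{5.3}
$$

Neither $s$ nor any reference field occurs in this expression, so all of them can be discarded.

We call a jet of $(A,\phi)$ regular if $\varphi\neq0$ and, in the variables of eq. (3.6), it satisfies all the nonvanishing conditions used above. There are finitely many, and each concerns a rational function of the jets in those variables.

These conditions can be met over any given $\Phi$. Take the standard configuration (4.4), set $\varphi=s=1$, and set the other discarded fields to zero. Give the auxiliary fields the values found above, and invert the changes of variables. The result is regular, and no differential equation has to be solved to obtain it. The regular set is therefore nonempty, and so it is open and dense. This proves part 2 of the theorem.

The same lift sends solutions of $L_0$ to regular solutions. It exists in any coordinate chart. It also exists globally whenever $\Sigma$ admits a local diffeomorphism to $\mathbb R^{2n}$, since we can pull back (4.4). By Hirsch's theorem [21], every connected noncompact parallelizable manifold immerses in the Euclidean space of its own dimension. This proves part 3 and completes the proof.

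### 5.2 Einstein and Lanczos–Lovelock gravity

For $0\leq k<n$, the Lanczos–Lovelock term

$$
L^{(k)}=\epsilon_{a_1\cdots a_{2n}}R^{a_1a_2}\wedge\cdots\wedge R^{a_{2k-1}a_{2k}}\wedge e^{a_{2k+1}}\wedge\cdots\wedge e^{a_{2n}}
$$

is polynomial and homogeneous, with $\Delta_e=1/(2n-2k)$ and $\Delta_\omega=0$.

Taking $k=1$, we find that **vacuum general relativity in every even dimension $2n\geq4$ is equivalent to a transgression boundary theory**. No extra equation, propagating field or integration constant appears. Regularity places no condition on the spacetime curvature. Minkowski space and the full Kruskal extension of the four-dimensional Schwarzschild solution both lift globally.

A sum $\sum_k\alpha_kL^{(k)}$ of several terms is not homogeneous. However, for any covariant rational $L_0$ we can introduce a scalar $\zeta$ and a $(2n-1)$-form $C$, in the manner of [12, 13], and consider

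$$
L_0'=\zeta\,(L_0+dC).\tag{5.4}
$$

This is homogeneous, with weight one for $\zeta$ and weight zero for the other fields, so the theorem applies to it.

The $C$ equation is $d\zeta=0$. For $\zeta\neq0$, the $\Phi$ equations are then exactly those of $L_0$. The remaining equation, $dC=-L_0$, restricts $\Phi$ neither locally nor on a connected noncompact manifold, because a top form is exact there. It determines $C$ up to a closed form, which is locally pure gauge.

Hence **Einstein gravity with any cosmological constant, and Lanczos–Lovelock gravity with any couplings, arise from a transgression form with Newton's constant as an integration constant.** The same holds after coupling to matter with a rational Lagrangian, such as Yang–Mills fields.

### 5.3 Range of validity

The bound $n\geq2$ is sharp. For $n=1$, the space $V\subset\mathfrak h^*$ is the annihilator of an ideal, and $\phi(F)$ is the BF theory of the quotient algebra. Its equations are $F=0$ and $D_A\phi=0$ in that quotient, so its local solutions modulo gauge transformations form a finite-dimensional family. The Polyakov string action in zweibein form is covariant, rational and homogeneous. It has propagating modes when the target has dimension at least three, so it is not equivalent to such a theory.

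Some regularity condition is also unavoidable. For $n\geq2$, a flat connection with arbitrary $\phi$ solves the equations of every theory (2.3). We make no claim about such degenerate solutions. Their role is like that of degenerate vielbeins in three-dimensional Chern–Simons gravity.

## 6 Supergravity

Let some of the fields $\Phi$ be Grassmann odd, with spinor indices treated as labels. Assume that $\mathcal L$ is even and that its denominator involves only bosonic fields. The theorem then holds with $G$ a supergroup, after the following adjustments.

In Section 4 the reference fields remain even, and an odd $z^A$ is supplied by an odd input. The spaces $\mathcal W$, $\mathcal E$ and $\mathcal S$ become $\mathbb Z_2$-graded. Assign parities to the rows and columns of each matrix $M$ so that it is an even supermatrix. The identities of Appendix B hold over any associative ring and respect this assignment. Eq. (4.8) is linear in $X$ with even coefficients, so it applies to odd $X$. The only quantities inverted are built from the reference fields and the bosonic denominator. Giving each $\eta_i$ the parity of $E^i$ makes $L_1$ even.

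In Sections 2 and 3, give $\mathsf P_I$ the parity of $u^I$ and read the brackets (3.3) as graded brackets. The connection and $\phi$ take values in the even part of the superalgebra tensored with a Grassmann algebra. That even part is an ordinary Lie algebra, so the computations are unchanged apart from the usual signs in components. The forms $\kappa$, $\beta^j$, $w^*$, $\vartheta$ and the scalars $\varphi$, $s$ are even. The changes of variables therefore remain invertible.

As an example, first-order $\mathcal N=1$ supergravity in four dimensions [22] has the Lagrangian

$$
L_0=\epsilon_{abcd}R^{ab}\wedge e^c\wedge e^d+c_0\,\bar\psi\wedge\gamma_5\gamma_a\,e^a\wedge D_\omega\psi ,
$$

where the constant $c_0$ depends on conventions. It is homogeneous, with $(\Delta_e,\Delta_\omega,\Delta_\psi)=(\frac12,0,\frac14)$. It is therefore equivalent to the boundary theory of a five-dimensional transgression form.

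The same conclusion holds in any even dimension $2n\geq4$ for a supergravity with a rational Lagrangian and a trombone symmetry. Without that symmetry it holds in the form (5.4). This extends the supersymmetric construction of [2] to higher dimensions and to theories with propagating gravitons.

## Appendix A: Symplectic linear algebra

By eqs. (4.1) and (4.2),

$$
\pi(J_\Pi v,w)=\frac{\Pi\wedge v\wedge w}{K^n}.\tag{A.1}
$$

Choose a basis of one-forms with $K=\sum_i\varepsilon^i\wedge\bar\varepsilon^i$. Then $\pi(\varepsilon^i,\bar\varepsilon^j)=\delta^{ij}/n$, and the other pairings vanish. Hence

$$
\operatorname{tr}J_\Pi=n\sum_i\big[\pi(J_\Pi\varepsilon^i,\bar\varepsilon^i)-\pi(J_\Pi\bar\varepsilon^i,\varepsilon^i)\big]=2n\,\frac{\Pi\wedge K}{K^n},
$$

which is eq. (4.3).

By (R1) and eq. (3.8), the forms $d\beta^j\wedge K^{n-2}$ span $\Lambda^{2n-2}$. As $\Pi$ varies, the right side of eq. (A.1) runs over all skew bilinear forms in $v,w$. The span of the $J_j$ therefore contains the identity and all the operators

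$$
J_{a,b}\,v=a\,\pi(b,v)-b\,\pi(a,v).
$$

Let $a,b$ be nonzero one-forms with $\pi(a,b)=0$. The pairing between the hyperplanes $b^\perp$ and $a^\perp$ is not zero. Otherwise $b^\perp$ would lie in the line $(a^\perp)^\perp$, which is impossible since $2n-1>1$. Choose $a'\in b^\perp$ and $b'\in a^\perp$ with $\pi(a',b')=1$. Then $J_{a,a'}b'=a$ and $J_{a,a'}b=0$, so

$$
J_{a,a'}J_{b',b}\,v=a\,\pi(b,v).
$$

Every traceless operator of rank one has this form, and these operators span the traceless endomorphisms. The identity is its own square. The products $J_iJ_j$ thus span all endomorphisms.

## Appendix B: Realizations of rational expressions

We recall the standard closure argument [15] for the set $\mathcal E$ of eq. (4.6). Constants are allowed entries of $M$, because $J_{cK^{n-1}}=c\,\mathbb 1$.

Each $J_\Pi$ belongs to $\mathcal E$, since it is the upper right entry of

$$
\begin{pmatrix}1&-J_\Pi\\0&1\end{pmatrix}^{-1}.
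$$

For $X_i=\alpha_iM_i^{-1}\alpha_i'$, $i=1,2$, we have

$$
X_1+X_2=\begin{pmatrix}\alpha_1&\alpha_2\end{pmatrix}\begin{pmatrix}M_1&0\\0&M_2\end{pmatrix}^{-1}\begin{pmatrix}\alpha_1'\\\alpha_2'\end{pmatrix},
$$

$$
X_1X_2=\begin{pmatrix}\alpha_1&0\end{pmatrix}\begin{pmatrix}M_1&-\alpha_1'\alpha_2\\0&M_2\end{pmatrix}^{-1}\begin{pmatrix}0\\\alpha_2'\end{pmatrix}.
$$

So $\mathcal E$ is an algebra.

By taking direct sums, any square matrix $\mathbf X$ over $\mathcal E$ can be written as $\alpha M^{-1}\alpha'$ with constant rectangular $\alpha$ and $\alpha'$. The matrix

$$
\begin{pmatrix}M&\alpha'\\\alpha&0\end{pmatrix}
$$

has Schur complement $-\mathbf X$. It is invertible wherever $M$ and $\mathbf X$ are, and the lower right block of its inverse is $-\mathbf X^{-1}$. The entries of $\mathbf X^{-1}$ therefore lie in $\mathcal E$, and no singularity is introduced beyond those of $M^{-1}$ and $\mathbf X^{-1}$.
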